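\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem*{df}{Definition}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\begin{document}

\title[Subgroups of bounded index without unique product]{Subgroups of bounded index without unique product: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gruber, Martin and Steenbock: for every $k$ there is a torsion-free hyperbolic group which has subgroups of each index up to $k$, none of them a unique product group. The group is read off a finite cover of the complete graph on four vertices. The proof uses only the residual finiteness of free groups and Gromov's graphical small cancellation theorem for the word length.
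\end{abstract}

\maketitle

Given subsets $A$ and $B$ of a group, an element of $AB$ is a \emph{unique product} if it equals $xy$ for exactly one pair $(x,y)\in A\times B$. A group has the \emph{unique product property} if such an element exists whenever $A$ and $B$ are finite and non-empty. Rips--Segev \cite{RS} found the first torsion-free groups in which this fails, and Steenbock \cite{Ste} proved that their groups are hyperbolic. On the other hand, by Delzant \cite{Del}, a residually finite torsion-free hyperbolic group virtually has the property. Arzhantseva--Steenbock \cite{AS} asked whether it can fail in all subgroups of a hyperbolic group up to a prescribed index. Gruber--Martin--Steenbock \cite{GMS} showed that it can, and we give a new proof of their result.

\begin{thm}
For every integer $k\geqslant 1$ there is a torsion-free hyperbolic group $G$ without the unique product property such that, whenever $1\leqslant h\leqslant k$,
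\begin{enumerate}
\item $G$ has a subgroup of index $h$;
\item no subgroup of index $h$ in $G$ has the unique product property.
\end{enumerate}
\end{thm}

The proof in \cite{GMS} takes from \cite{Ste} the existence of suitable Rips--Segev graphs and their small cancellation theory over free products. It then extends a construction of Comerford to graphical presentations, and uses it to present $H*F_{h-1}$ by Rips--Segev graphs for each subgroup $H$ of index $h$. Finally, it passes to $H$ using the stability of the unique product property under free products. Torsion-free hyperbolic groups without unique product have also been obtained recently as random groups, by a long probabilistic argument \cite{LM}.

Our proof needs none of these results, and does not assume that torsion-free non-unique product groups exist. It rests on three observations. First, the complete graph on four vertices is a union of two paths, each having its endpoints in the interior of the other. Any finite cover of it therefore carries the incidences that rule out unique products, and no system of gluing coefficients has to be chosen. Second, making the edges of one kind very long gives the ordinary $\frac16$-condition for the word length. Third, a single pair $A,B$ lies in all subgroups of index at most $k$, so these subgroups need not be presented.

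Several ingredients come from earlier work. The set $B=\{1,a,b,ab\}$, and the idea of joining the ends of $a$-labelled lines to other such lines by $b$-edges, are due to Rips--Segev \cite{RS}; our graph is a variant of theirs. Covers of large girth and rapidly growing exponents are used to control pieces in \cite[Section~3]{AS}. Taking $a$ and $b$ to be $k!$-th powers is the idea of \cite{GMS}, and we obtain (1) as they do. The fact that $k!$-th powers lie in every subgroup of index at most $k$ is used by Bengi--Wise \cite{BW} to place Promislow's group in all finite index subgroups of a non-hyperbolic group.

\section{A graph with small cancellation}

Let $\Gamma$ be a graph whose edges are oriented and labelled by a finite set $S$. Each path in $\Gamma$ has a \emph{label}, a word in $S^{\pm1}$, where an edge crossed backwards contributes the inverse of its letter. We put
$$G(\Gamma):=\langle S\mid \text{labels of closed paths in }\Gamma\rangle.$$
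The \emph{girth} of a graph is the least length of a cycle in it, and a path is \emph{immersed} if it does not backtrack.

\begin{df}
The graph $\Gamma$ is \emph{reduced} if, for each letter, every vertex has at most one incoming and at most one outgoing edge with that letter. A \emph{piece} is a word which is the label of two different immersed paths.
\end{df}

In a reduced graph, two paths with the same label coincide as soon as they are at the same vertex at the same step. We use the following general theorem, stated by Gromov \cite{Gro} and proved in detail by Ollivier.

\begin{prop}[{\cite[Theorem 1, (1) and (4)]{Oll}}]\label{gromov}
Let $\Gamma$ be a finite reduced labelled graph of girth $g$ in which every edge lies on a cycle. If all pieces have length less than $g/6$, then $G(\Gamma)$ is torsion-free and hyperbolic, and no non-empty freely reduced word of length less than $g$ is trivial in $G(\Gamma)$. \qed
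\end{prop}

Fix an integer $m\geqslant1$. We build a graph $\Gamma$ labelled by $\{s,t\}$, starting from the complete graph $K$ on $\{1,2,3,4\}$. Orient and colour the six edges of $K$ so that they form the two paths
$$1\to2\to3\to4\quad\text{(red)},\qquad\qquad 2\to4\to1\to3\quad\text{(blue)}.$$
Both endpoints of the red path are interior vertices of the blue path, see Figure~\ref{figure}.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,thick,v/.style={circle,draw,thin,inner sep=2pt}]
\node[v] (v1) at (0,0) {$1$};
\node[v] (v2) at (0,2) {$2$};
\node[v] (v3) at (2.6,2) {$3$};
\node[v] (v4) at (2.6,0) {$4$};
\draw[->,red] (v1)--(v2);
\draw[->,red] (v2)--(v3);
\draw[->,red] (v3)--(v4);
\draw[->,blue,dashed] (v2)--(v4);
\draw[->,blue,dashed] (v4)--(v1);
\draw[->,blue,dashed] (v1)--(v3);
\end{tikzpicture}
\caption{The graph $K$, with its red (solid) and blue (dashed) paths.}
\label{figure}
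\end{figure}

Choose a finite connected cover $\Delta$ of $K$ of girth at least $120$. To see that one exists, note that the immersed cycles of length less than $120$ in $K$ represent finitely many non-trivial conjugacy classes of the free group $\pi_1(K)$. By residual finiteness, some normal subgroup of finite index misses these classes, and the corresponding cover will do. Lift the colours and orientations to $\Delta$. The edges of each colour then form disjoint oriented paths of length three.

Let $e_0,\ldots,e_{n-1}$ be the red edges of $\Delta$. Subdivide $e_i$ into $2^i$ edges labelled $a$, label every blue edge by $b$, and call the resulting graph $\Theta$. A vertex of $\Theta$ which is not interior to an $a$-path lies over the vertex $1$ or $4$ of $K$. Hence:
\begin{itemize}
\item[$(*)$] \emph{Every vertex of $\Theta$ lies on an $a$-edge. It has either an incoming and an outgoing $a$-edge, or an incoming and an outgoing $b$-edge.}
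\end{itemize}
Finally, set $L:=2^nm$, and let $\Gamma$ be the subdivision of $\Theta$ given by the substitution
$$a=s^m,\qquad b=t^L.$$
Thus $e_i$ has length $2^im$ in $\Gamma$. Each blue edge has length $L$, which exceeds the length of all red edges put together.

\begin{prop}\label{small}
The graph $\Gamma$ has girth at least $30L$, and its pieces have length less than $5L$. It satisfies the hypotheses of Proposition~\ref{gromov}.
\end{prop}

\begin{proof}
The $s$-edges form disjoint oriented paths, and so do the $t$-edges, so $\Gamma$ is reduced. Every edge lies on a cycle, because every edge of $K$ lies on a triangle, whose preimage in $\Delta$ is a union of cycles. A cycle in $\Delta$ has at least $120$ edges, and no four consecutive ones are all red. It therefore has at least $30$ blue edges, and length at least $30L$ in $\Gamma$.

Consider an immersed path whose label contains a subword $t^{\pm1}s^rt^{\pm1}$, with $r\neq0$ and any choice of signs. The subpath labelled $s^r$ begins and ends where the two colours meet, that is, at vertices of $\Delta$. It therefore runs once over each of some consecutive red edges $e_i$, $i\in I$, and
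$$|r|=m\sum_{i\in I}2^i.$$
By uniqueness of binary expansions, $|r|$ determines $I$, and the sign of $r$ determines the direction of travel. So the label determines this subpath and, as $\Gamma$ is reduced, the whole path.

Consequently, a piece is a freely reduced word with no such subword. It thus has the form $s^pt^qs^r$, with possibly zero exponents. Here $|p|,|r|<L$ and $|q|\leqslant3L$, so its length is less than $5L=30L/6$.
\end{proof}

\section{Subgroups without unique product}

Let $G:=G(\Gamma)$, and regard $a=s^m$ and $b=t^L$ as elements of $G$. Fix a base vertex of $\Theta$. For a vertex $v$ of $\Theta$, let $\bar v\in\langle a,b\rangle\leqslant G$ be the element represented by the label of a path from the base vertex to $v$. It does not depend on the path, as closed paths have trivial label in $G$. An $a$-edge from $v$ to $w$ gives $\bar w=\bar va$, and a $b$-edge gives $\bar w=\bar vb$. Define
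$$A:=\{\bar v\mid v\text{ has an outgoing $a$-edge}\}\qquad\text{and}\qquad B:=\{1,a,b,ab\}.$$
These are non-empty finite subsets of $\langle a,b\rangle$.

\begin{lem}
No element of $AB$ is a unique product.
\end{lem}

\begin{proof}
The words $1,a,b,ab$ are distinct in the free group on $s,t$ and have length at most $2L$. Since $4L$ is less than the girth of $\Gamma$, they are distinct in $G$ by Propositions~\ref{gromov} and~\ref{small}. It therefore suffices to show that each element of $AB$ lies in at least two of the four sets $A$, $Aa$, $Ab$, $Aab$.

Let $X:=\{\bar v\mid v\text{ is a vertex of }\Theta\}$. As every vertex lies on an $a$-edge,
$$X=A\cup Aa,\qquad Xb=Ab\cup Aab,\qquad AB=X\cup Xb.$$
So we have to consider $\bar v$ and $\bar vb$ for each vertex $v$. By $(*)$, there are two cases. If $v$ has an incoming and an outgoing $a$-edge, then $\bar v\in A\cap Aa$ and $\bar vb\in Ab\cap Aab$. If $v$ has an incoming and an outgoing $b$-edge, then $\bar vb^{-1}$, $\bar v$ and $\bar vb$ all lie in $X$. Hence both $\bar v$ and $\bar vb$ lie in $X\cap Xb=(A\cup Aa)\cap(Ab\cup Aab)$.
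\end{proof}

\begin{proof}[Proof of the main theorem]
Take $m:=k!$. The group $G$ is torsion-free and hyperbolic by Propositions~\ref{gromov} and~\ref{small}, and it fails the unique product property by the lemma. Let $1\leqslant h\leqslant k$.

(1) Up to conjugacy in the free group, every relator of $G$ is a word in $s^m$ and $t^L$, and $h$ divides both $m$ and $L$. So $s,t\mapsto1$ defines a surjection $G\to\mathbb Z/h\mathbb Z$, whose kernel has index $h$.

(2) Let $H$ have index $h$ in $G$. Every element of $G$ permutes the $h$ cosets of $H$, so its $k!$-th power fixes them all and lies in $H$. Thus $a,b\in H$, and so $A,B\subseteq H$. By the lemma, $H$ does not have the unique product property.
\end{proof}

\end{document}
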